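\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Ancient solutions]{Sharp conditions and dimension bounds for ancient solutions of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonnegative ancient solutions of the heat equation on a complete manifold are shown to be Laplace transforms of positive eigenfunctions whenever $\Ric\ge -K(r)$, with $K$ nondecreasing and $\int^\infty K^{-3/2}dr=\infty$. This condition is sharp. When $\Ric\ge0$, it is proven that the dimensions of the spaces of ancient solutions and of harmonic functions of polynomial growth obey the exact Euclidean bound after a Laplace transform in the degree. At each integer degree they are at most $\sqrt{8n}$ times the Euclidean dimensions. Finally, ancient solutions of polynomial growth are shown to be polynomials in time as soon as $\log|B_R|=o(R^{4/3})$, which is sharp as well.
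\end{abstract}
\maketitle

\section{Introduction}

A solution of the heat equation $\partial_tu=\Delta u$ is ancient if it is defined for all $t\le0$. Such solutions are the parabolic counterpart of entire harmonic functions, and the two natural classes are the nonnegative ones and those of polynomial growth. Lin and Zhang \cite{LZ} studied both on manifolds with nonnegative Ricci curvature. They proved that the former are Laplace transforms of positive solutions of $\Delta h=sh$, and that the latter are polynomials in time and form finite dimensional spaces. Their representation formula leads to a question:

{\it How negative may the curvature be before nonnegative ancient solutions stop being superpositions of separated solutions?}

The Euclidean formula goes back to Widder \cite{Wi}. Kor\'anyi and Taylor \cite{KT} and Pinchover \cite{Pi} used an inequality $u(x,t-1)\le Cu(x,t)$, uniform in $x$, to show that minimal solutions are exponential in time. With Choquet's theorem this covers Ricci curvature bounded below; see \cite[Remark 2.1]{LZ} and Mosconi \cite{Mo}. To our knowledge this is the weakest curvature assumption under which the formula was known. Theorem \ref{thpos} below needs no uniform inequality of this kind.

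Throughout, $(M,g)$ is a complete, connected, noncompact manifold of dimension $n\ge2$ with a reference point $o$. We write $r=d(o,\cdot)$, $B_R=B(o,R)$, $V(R)=|B_R|$, and $\lambda_0$ for the bottom of the spectrum of $-\Delta$. Our assumptions are the following.

A. Harnack inequality at a variable scale. There are a $1$-Lipschitz function $\varrho:M\to(0,1]$ and a constant $C_0\ge1$ such that every nonnegative solution $w$ on $B(x,\varrho(x))\times(-\infty,t]$ satisfies
\[
w(x,t-\theta)\le C_0\,w(x,t),\qquad 0<\theta\le\varrho(x)^2 .
\]

B. Completeness of $\varrho^6g$. If $d_*(x,y)$ is the infimum of $\int_\gamma\varrho^3$ over curves $\gamma$ from $x$ to $y$, then $d_*(o,x)\to\infty$ as $r(x)\to\infty$.

\begin{theorem}\label{thpos}
Suppose A and B hold, and let $u$ be a nonnegative ancient solution on $M\times(-\infty,0]$. Then $e^{-\lambda_0t}u(x,-t)$ is completely monotone in $t$, and
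\begin{equation}\label{rep}
u(x,t)=\int_{[-\lambda_0,\infty)}e^{st}h(x,s)\,d\nu(s),
\end{equation}
where $\nu$ is a finite Borel measure and $h(\cdot,s)$ is a positive solution of $\Delta h=sh$ with $h(o,s)=1$. The measure $\nu$ is unique, and so is $h(\cdot,s)$ for $\nu$-a.e.\ $s$.

Assumptions A and B hold if, for some positive nondecreasing function $K$,
\begin{equation}\label{curv}
\Ric\ge-K(r)\quad\text{and}\quad\int^\infty K(r)^{-3/2}\,dr=\infty .
\end{equation}
\end{theorem}

Thus the borderline growth of the curvature is $r^{2/3}$. This is well below the borderline $r^2$ for uniqueness of nonnegative solutions of the Cauchy problem \cite{IM}. Related integral tests occur for the tail $\sigma$-field of one dimensional diffusions \cite{FO,Ro}. The closest is due to Burdzy and Salisbury \cite{BS}: in a thin Euclidean tube of width $f$, the minimal harmonic function at infinity stays minimal as a parabolic function exactly when $\int^\infty f^3=\infty$.

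We now pass to solutions of either sign. For real $q\ge0$, let $\cP_q(M)$ be the space of ancient solutions with
\[
|u(x,t)|\le C_u\big(1+r(x)+\sqrt{|t|}\big)^q,
\]
and let $\cH_q(M)$ be the subspace of harmonic functions. Suppose $\Ric\ge0$. Colding and Minicozzi \cite{CM1,CM2} proved $\dim\cH_q\le C(n)q^{n-1}$ for $q\ge1$; see also Li \cite{Li}. In \cite{CM3} they improved the bound $Cq^{n+1}$ of \cite{LZ} for $\dim\cP_q$ to $C(n)q^n$. These powers of $q$ are optimal, and what remains is the comparison with $\R^n$ itself.

Yau asked whether $\dim\cH_q(M)\le\dim\cH_q(\R^n)$ for integers $q$. This holds for $q=1$ \cite{LT} and under extra geometric hypotheses \cite{CL,LWX}. Huang \cite{Hu} found asymptotics as $q\to\infty$ under maximal volume growth with a unique tangent cone. In general, however, the inequality was recently disproved \cite{O1,O2}; in dimension three it can fail by any factor less than $9/4$. We show that it is true on average over the degree, with no extra hypothesis and no loss in the constant.

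\begin{theorem}\label{thdim}
Suppose $\Ric\ge0$. Then for every $\beta>0$,
\begin{align}
\int_0^\infty\dim\cH_q(M)\,e^{-\beta q}dq&\le\int_0^\infty\dim\cH_q(\R^n)\,e^{-\beta q}dq=\frac{1-e^{-2\beta}}{\beta(1-e^{-\beta})^n},\label{lapH}\\
\int_0^\infty\dim\cP_q(M)\,e^{-\beta q}dq&\le\int_0^\infty\dim\cP_q(\R^n)\,e^{-\beta q}dq=\frac{1}{\beta(1-e^{-\beta})^n}.\label{lapP}
\end{align}
Moreover, for every integer $q\ge1$,
\begin{equation}\label{ratio}
\max\Big\{\frac{\dim\cH_q(M)}{\dim\cH_q(\R^n)},\ \frac{\dim\cP_q(M)}{\dim\cP_q(\R^n)}\Big\}\le\sqrt{8\min\{n,q\}} .
\end{equation}
\end{theorem}

For exact cones, \eqref{lapH} can be deduced from the heat trace comparison of B\'erard and Gallot \cite{BG} on the cross section. We do not know whether the right side of \eqref{ratio} can be replaced by an absolute constant, or by $1$ in the case of $\cP_q$.

The polynomial dependence on time was extended in \cite{CM3} to all manifolds of polynomial volume growth. Lin, Qiu, Sun and Zhang \cite{LQSZ} obtained it on certain manifolds beyond volume doubling, combining a volume condition with a heat kernel bound. They also bring up the case of a negative lower Ricci bound. The next theorem contains that case and assumes nothing about curvature or the heat kernel.

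\begin{theorem}\label{thpoly}
Suppose $\log V(R)=o(R^{4/3})$ as $R\to\infty$. Then every $u\in\cP_q(M)$ is a polynomial in $t$ of degree at most $q/2$, and
\begin{equation}\label{cm}
\dim\cP_q(M)\le\sum_{0\le j\le q/2}\dim\cH_{q-2j}(M).
\end{equation}
\end{theorem}

Neither the curvature condition nor the volume condition can be weakened.

\begin{theorem}\label{thex}
(a). Let $n\ge2$, and let $K$ be positive and nondecreasing with $\int^\infty K^{-3/2}dr<\infty$. There is a complete metric on $\R^n$ with $\Ric\ge-K(r)$ carrying a bounded positive ancient solution that is periodic and nonconstant in time. This solution is not of the form \eqref{rep}.

(b). For every $\e>0$ there is a complete $3$-manifold with $\log V(R)\le\e R^{4/3}$ for large $R$ such that, for every $q>0$, $\dim\cH_q=2$ while $\cP_q$ contains infinitely many linearly independent time periodic solutions.
\end{theorem}

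Theorem \ref{thpos} is proven in Section 2 by a second moment computation along a chain of Brownian exit points. Theorems \ref{thdim} and \ref{thpoly} are proven in Section 3. The first rests on a sharp Hilbert--Schmidt bound for the heat semigroup, the second on $L^p$ estimates with $p$ growing with the radius. The examples are in Section 4.

\section{Positive ancient solutions}

Proof of Theorem \ref{thpos}. As in \cite{LZ}, we aim at complete monotonicity and Bernstein's theorem. The starting point there is the inequality $u_t\ge0$. Here we begin instead with the second order inequality
\begin{equation}\label{convex}
(\partial_t-a)^2u\ge0\qquad\text{for all }a\in\R,
\end{equation}
which will appear as the expectation of a square.

\medskip
{\it Step 1. A mean value formula.}
Let $D$ be a smooth, connected, relatively compact domain, with first Dirichlet eigenvalue $\lambda(D)$ and eigenfunction $\phi>0$. By Green's formula, $F(t)=\int_Du\phi$ satisfies $F'\ge-\lambda(D)F$. Hence $F(t)\le F(0)e^{-\lambda(D)t}$. The local parabolic Harnack inequality then gives, for each compact $S\subset D$,
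\begin{equation}\label{back}
\sup_Su(\cdot,t)\le Ce^{-\lambda(D)t},\qquad t\le-1 .
\end{equation}

Let $X$ be the diffusion generated by $\Delta$, started at $x$, and let $\tau$ be its exit time from $B=B(x,\varrho(x))$. Denote by $\omega_x$ the law of $(X_\tau,\tau)$. For $T>0$ we have $u(x,t)=\E\,u(X_{\tau\wedge T},t-\tau\wedge T)$. Choose $D\supset\overline B$, so that $\lambda(D)<\lambda(B)$. The event $\{\tau>T\}$ has probability $O(e^{-\lambda(B)T})$, so by \eqref{back} its contribution tends to $0$ as $T\to\infty$. Therefore
\begin{equation}\label{mean}
u(x,t)=\int u(y,t-\sigma)\,d\omega_x(y,\sigma).
\end{equation}

\medskip
{\it Step 2. A chain of exit points.}
Fix $\delta\in(0,1)$ and put $\theta(x)=\delta\varrho(x)^2$. Let $\omega_x'$ be the image of $\omega_x$ under $(y,\sigma)\mapsto(y,\sigma+\theta(x))$. If $f\ge0$ is bounded and continuous, then $w(z,t)=\E_zf(X_\tau,t-\tau)$ is a nonnegative solution on $B\times\R$. Applying A to all such $w$ gives $\omega_x'\le C_0\omega_x$. Let $\xi(x,y,\sigma)\in[0,C_0]$ be a jointly Borel version of the density $d\omega_x'/d\omega_x$.

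Fix $x_0\in M$. For $k=1,\dots,m$, draw $(x_k,\sigma_k)$ successively from $\omega_{x_{k-1}}$, and set
\[
\theta_k=\theta(x_{k-1}),\quad \xi_k=\xi(x_{k-1},x_k,\sigma_k),\quad U(t)=u(x_m,t-\sigma_1-\dots-\sigma_m).
\]
By \eqref{mean}, $\E\,U(t)=u(x_0,t)$. The law of the chain is $\prod_kd\omega_{x_{k-1}}(x_k,\sigma_k)$. Multiplying it by $\xi_k$ delays $\sigma_k$ by $\theta_k$ and changes nothing else. So for every bounded function $G$ of $(x_0,\dots,x_m)$ and $j\ne k$,
\begin{equation}\label{delay}
\begin{aligned}
\E[G\xi_kU(t)]&=\E[G\,U(t-\theta_k)],\\
\E[G\xi_j\xi_kU(t)]&=\E[G\,U(t-\theta_j-\theta_k)].
\end{aligned}
\end{equation}

We claim that if $m$ is large, then every chain satisfies
\begin{equation}\label{W}
W:=\theta_1^2+\dots+\theta_m^2\ge1/\delta .
\end{equation}
Indeed, $d(x_{k-1},x_k)=\varrho(x_{k-1})$, and $\varrho\le2\varrho(x_{k-1})$ on a minimal geodesic between these points. Thus $d_*(x_{k-1},x_k)\le8\theta_k^2/\delta^2$. A chain with $W<1/\delta$ therefore stays in $\{d_*(x_0,\cdot)\le8\delta^{-3}\}$, which is compact by B. On this set $\varrho\ge c>0$, so $m\delta^2c^4\le W<1/\delta$. This bounds $m$ and proves the claim. Fix $m$ such that \eqref{W} holds.

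\medskip
{\it Step 3. Proof of \eqref{convex}.}
Let $0\le\chi\in C_c^\infty(-\infty,0)$, and for $0\le\sigma\le2$ put
\[
Y(\sigma)=\int\chi(t)U(t-\sigma)\,dt=\int\chi(t+\sigma)U(t)\,dt .
\]
With $J=\operatorname{supp}\chi-[0,2]$, we have $|Y^{(l)}|\le C_\chi\int_JU$ for $l\le3$. The expectation of this bound is $C_\chi\int_Ju(x_0,t)dt$, which does not depend on $\delta$ or $m$. Also
\[
\E\,Y^{(l)}(0)=(-1)^l\int\chi(t)\,\partial_t^lu(x_0,t)\,dt .
\]
Define
\[
b_k=\theta_k/W,\qquad Z=\sum_{k=1}^mb_k(\xi_k-1).
\]
The weights $b_k$ depend only on the points of the chain, and
\[
\theta_k\le\delta,\qquad\sum b_k\theta_k=1,\qquad\sum b_k^2=1/W\le\delta .
\]
By \eqref{delay} and Taylor's formula,
\[
\E[ZY(0)]=\E\sum_kb_k\big(Y(\theta_k)-Y(0)\big)=\E\,Y'(0)+O(\delta).
\]
In the same way,
\begin{align*}
\E[Z^2Y(0)]&=\E\sum_{j\ne k}b_jb_k\big(Y(\theta_j+\theta_k)-Y(\theta_j)-Y(\theta_k)+Y(0)\big)\\
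&\qquad+\E\sum_kb_k^2(\xi_k-1)^2\,Y(0)\\
&=\E\,Y''(0)+O(\delta).
\end{align*}
Here we used $\sum_{j\ne k}b_jb_k\theta_j\theta_k=1-O(\delta^3)$ and $|\xi_k-1|\le C_0$. Since $Y\ge0$,
\[
0\le\E[(Z+a)^2Y(0)]=\int\chi(t)\,(u_{tt}-2au_t+a^2u)(x_0,t)\,dt+O(\delta).
\]
Letting $\delta\to0$ proves \eqref{convex}.

\medskip
{\it Step 4. Complete monotonicity.}
By \eqref{convex}, $e^{-at}u(x,t)$ is convex in $t$. If $x\in D$ and $a<-\lambda(D)$, it tends to $0$ as $t\to-\infty$ by \eqref{back}, so it is nondecreasing. Letting $a\uparrow-\lambda(D)$ and then $D\uparrow M$, we get $(\partial_t+\lambda_0)u\ge0$. This function is again a nonnegative ancient solution. By induction $(\partial_t+\lambda_0)^ku\ge0$ for all $k$, which is the asserted complete monotonicity. Bernstein's theorem gives unique finite measures $\nu_x$ on $[-\lambda_0,\infty)$ with
\[
u(x,t)=\int e^{st}\,d\nu_x(s).
\]

\medskip
{\it Step 5. The eigenfunctions.}
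For a bounded Borel function $\phi$ on $[-\lambda_0,\infty)$, let $u_\phi(x,t)=\int e^{st}\phi(s)d\nu_x(s)$. Since $|u_\phi|\le u\sup|\phi|$, the functions $\phi$ for which $u_\phi$ solves the heat equation for $t<0$ form a linear space closed under bounded pointwise limits. It contains $e^{-ks}$ for $k=0,1,\dots$, because then $u_\phi=u(x,t-k)$. By the monotone class theorem it contains every bounded Borel $\phi$. Taking indicator functions and using the local Harnack inequality, we find $\nu_x\ll\nu:=\nu_o$.

Let $I_k(s)$ be the half-open dyadic interval of length $2^{-k}$ containing $s$. For $\nu$-a.e.\ $s$ we may define $h_k(x,s)=\nu_x(I_k(s))/\nu(I_k(s))$. The nonnegative solutions $u_{1_{I_k(s)}}/\nu(I_k(s))$ equal $(1+o(1))e^{st}h_k(x,s)$ as $k\to\infty$, and $h_k(o,s)=1$. By the Harnack inequality they are precompact in $C^\infty_{loc}$. So every subsequence of $h_k(\cdot,s)$ has a further subsequence converging pointwise to a positive solution of $\Delta h=sh$.

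For each $x$, the martingale convergence theorem gives $h_k(x,s)\to\frac{d\nu_x}{d\nu}(s)$ for $\nu$-a.e.\ $s$. Applying this to a countable dense set of points $x$ shows that, for $\nu$-a.e.\ $s$, all the subsequential limits coincide. Their common value $h(x,s)$ is then a density of $\nu_x$ for every $x$. This proves \eqref{rep}. Uniqueness follows from that of the Laplace transform.

\medskip
{\it Step 6. The curvature condition.}
Assume \eqref{curv}. Replacing $K$ by $\max\{K,1\}$, we may suppose $K\ge1$. Define
\[
\varrho(x)=\sup\{\ell\in(0,1]:\ \Ric\ge-\ell^{-2}\text{ on }B(x,\ell)\}.
\]
This function is $1$-Lipschitz, and $\varrho\ge K(r+1)^{-1/2}$. Hence $d_*(o,x)\ge\int_0^{r(x)}K(s+1)^{-3/2}ds$, which gives B. For a positive ancient solution $w$ on $B(x,\varrho(x))$, the local Li--Yau estimate \cite{LY} gives $w_t/w\ge-C_n\varrho(x)^{-2}$ at $x$. Integrating in time, and adding a small constant if $w$ is only nonnegative, we obtain A with $C_0=e^{C_n}$. \qed

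\begin{remark}
By uniqueness in \eqref{rep}, the minimal nonnegative ancient solutions are exactly the functions $e^{st}h(x)$ with $h$ a minimal positive solution of $\Delta h=sh$. Inserting the Martin representation of $h(\cdot,s)$ in \eqref{rep} extends the formula of \cite[Theorem 2.1]{LZ}. Since local Harnack inequalities survive a bi-Lipschitz change of metric \cite{Sa}, it is enough that \eqref{curv} hold for some metric uniformly equivalent to $g$.
\end{remark}

\section{Ancient solutions of polynomial growth}

Let $P_t$ be the minimal heat semigroup, $p_t$ its kernel, and $d\mu_t=p_t(o,y)\,dy$. Two lemmas are needed for Theorem \ref{thdim}. The first uses F.-Y. Wang's method \cite{Wa} of differentiating along a path of exponents. Bakry, Bolley and Gentil \cite{BBG} used dimensional inequalities of the same family to compute the trace of the Euclidean Ornstein--Uhlenbeck semigroup.

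\begin{lemma}\label{leHS}
Suppose $\Ric\ge0$ and $0<s<t$. Then $P_{t-s}:L^2(\mu_t)\to L^2(\mu_s)$ is a Hilbert--Schmidt operator, and $\|P_{t-s}\|_{HS}^2\le(1-s/t)^{-n}$.
\end{lemma}

\begin{proof}
We use the reverse logarithmic Sobolev inequality of Bakry and Ledoux \cite[Theorem 1]{BL}. If $\phi>0$ is smooth and constant outside a compact set, and $F=P_\tau\phi$, then $\Delta\log F>-n/(2\tau)$ and
\[
\mathcal E:=\frac{P_\tau(\phi\log\phi)}F-\log F\ge\tau\frac{\Delta F}F-\frac n2\log\Big(1+\frac{2\tau}n\Delta\log F\Big).
\]
Since $\log y\le\lambda y-1-\log\lambda$ for every $\lambda>0$, this implies
\begin{equation}\label{BL}
\mathcal E\ge\tau(1-\lambda)\frac{\Delta F}F+\lambda\tau|\nabla\log F|^2-\frac n2(\lambda-1-\log\lambda).
\end{equation}
For $1\le a\le2$ set
\[
\tau(a)=\frac{t(t-s)}{t+s-as},\qquad\lambda(a)=\frac{t+s}{t+s-as}.
\]
Then $\tau(1)=t-s$, $\tau(2)=t$, and
\[
a\tau'=(\lambda-1)\tau,\qquad\int_1^2\lambda\tau\,da=t+s,\qquad\Big(\frac{\log\lambda}a\Big)'=\frac{\lambda-1-\log\lambda}{a^2}.
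\]
Let $\gamma:[1,2]\to M$ run along a minimal geodesic from $x$ to $o$ with speed $|\gamma'|=r(x)\lambda\tau/(t+s)$. Let $f>0$ be smooth and constant outside a compact set. Put $F=P_{\tau(a)}(f^a)$ and $\Phi(a)=a^{-1}\log F(\gamma(a))$. By \eqref{BL} with $\phi=f^a$,
\[
\Phi'=\frac{\mathcal E}{a^2}+\frac{\tau'}a\frac{\Delta F}F+\frac1a\langle\nabla\log F,\gamma'\rangle\ge-\frac{|\gamma'|^2}{4\lambda\tau}-\frac n2\Big(\frac{\log\lambda}a\Big)' .
\]
The terms with $\Delta F$ cancel, and we have completed a square. Integration over $[1,2]$ gives
\[
\big(P_{t-s}f(x)\big)^2\le C(x)\int f^2d\mu_t,\qquad C(x)=\Big(\frac{t^2}{t^2-s^2}\Big)^{n/2}\exp\frac{r(x)^2}{2(t+s)} .
\]
This extends to all $f\in C_c^\infty(M)$ by applying it to $(f^2+\e)^{1/2}$. By duality, $\int p_{t-s}(x,y)^2p_t(o,y)^{-1}dy\le C(x)$. Hence $\|P_{t-s}\|^2_{HS}\le\int C(x)\,d\mu_s(x)$.

Let $\kappa=1/(2(t+s))$. Because $\Delta r^2\le2n$ weakly, the function
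\[
(1-4\kappa\tau)^{-n/2}\exp\frac{\kappa r^2}{1-4\kappa\tau}
\]
is a positive supersolution of the heat equation for $0\le\tau\le s$. Thus
\[
\int e^{\kappa r^2}d\mu_s\le(1-4\kappa s)^{-n/2}=\Big(\frac{t+s}{t-s}\Big)^{n/2},
\]
and the lemma follows.
\end{proof}

The second lemma turns each harmonic function of degree $q$ into solutions of degrees $q,q+2,q+4,\dots$ on a long time interval. It is the source of the factor $1-e^{-2\beta}$ in \eqref{lapH}.

\begin{lemma}\label{lelift}
Suppose $\Ric\ge0$. Let $h_i\in\cH_{q_i}(M)$, $1\le i\le m$, be linearly independent. For $\alpha=(i,j)$ with $0\le j\le k$, put $a_\alpha=q_i+2j$. There are fixed functions $\psi_\alpha\in C_c^\infty(M)$, and bounded functions $f_\alpha$ depending on $T$, such that as $T\to\infty$
\[
\sup f_\alpha^2\le T^{a_\alpha+o(1)},\qquad\det\Big(\int\psi_\alpha\,P_{T-1}f_{\alpha'}\Big)_{\alpha,\alpha'\in S}\to1
\]
for every nonempty set $S$ of indices.
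\end{lemma}

\begin{proof}
Let $R=\sqrt T(\log T)^2$. Put $v_{i,0}=h_i$, and solve $\Delta v_{i,l}=v_{i,l-1}$ in $B_{2R}$ with zero boundary values in the $W^{1,2}_0$ sense. If $\rho$ is the distance from a point of $\partial B_{3R}$, then $R\le\rho\le5R$ and $\Delta\rho^{-n}\ge2n\rho^{-n-2}$ weakly on $B_{2R}$. Using a multiple of $R^{-n}-\rho^{-n}$ as a barrier, we get $\sup|v_{i,l}|\le CR^2\sup|v_{i,l-1}|$. Consequently
\[
u_{(i,j)}(x,t)=\sum_{l=0}^j\frac{t^l}{l!}\,v_{i,j-l}(x)
\]
solves the heat equation on $B_{2R}\times[-T,0]$, and $|u_\alpha|\le CR^{a_\alpha}$ there. Let $f_\alpha=1_{B_{2R}}u_\alpha(\cdot,-T)$. The first assertion is then clear.

The difference $P_{T+t}f_\alpha-u_\alpha$ is bounded by $CR^{a_\alpha}$ on $\overline B_R\times[-T,0]$ and vanishes at $t=-T$. By Laplacian comparison, $e^{n(T+t)/T}\cosh(r/\sqrt T)$ is a supersolution. The maximum principle gives
\begin{equation}\label{err}
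|P_{T-1}f_\alpha-u_\alpha(\cdot,-1)|\le CR^{a_\alpha}\frac{\cosh(r/\sqrt T)}{\cosh((\log T)^2)}\quad\text{on }B_R .
\end{equation}
On compact sets this decays faster than any power of $T$.

Choose $\phi_i\in C_c^\infty(M)$ with $\int\phi_ih_{i'}=\delta_{ii'}$, and let $\psi_{(i,j)}=\Delta^j\phi_i$. Since $\Delta^ju_{(i,j)}=h_i$, the integral $\int\psi_{(i,j)}u_{(i',j')}(\cdot,-1)$ equals $0$ if $j>j'$ and $\delta_{ii'}$ if $j=j'$. The matrix of these integrals is triangular with unit diagonal, so all its principal minors equal $1$. Its entries are bounded by a power of $T$. The second assertion now follows from \eqref{err}.
\end{proof}

Proof of Theorem \ref{thdim}. We compare Gram determinants at different scales, an idea from \cite{CM1,Li}. Let $z\in(0,1)$, and let $h_i$, $q_i$ be as in Lemma \ref{lelift}. We claim that
\begin{equation}\label{gen}
\sum_{i=1}^mz^{q_i}\le\frac{1-z^2}{(1-z)^n}.
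\end{equation}
Fix $k$, and relabel the indices as $\alpha=1,\dots,L$ so that $a_1\le\dots\le a_L$. Let $t_l=z^{-l}$ and $T=t_J$, with $J$ large. Write
\[
A_l=P_{t_l-t_{l-1}}:L^2(\mu_{t_l})\to L^2(\mu_{t_{l-1}}),
\]
and let $s_1(l)\ge s_2(l)\ge\dots$ be the eigenvalues of $A_l^*A_l$. Denote by $\sigma_\alpha$ the geometric mean of $s_\alpha(1),\dots,s_\alpha(J)$. By the arithmetic-geometric mean inequality and Lemma \ref{leHS},
\begin{equation}\label{trace}
\sum_\alpha\sigma_\alpha\le\frac1J\sum_{l=1}^J\|A_l\|_{HS}^2\le(1-z)^{-n}.
\end{equation}

Let $N\le L$. By Lemma \ref{lelift} and Hadamard's inequality, the Gram determinant of $f_1,\dots,f_N$ in $L^2(\mu_T)$ is at most $T^{a_1+\dots+a_N+o(1)}$. Applying $A_l$ multiplies a Gram determinant of $N$ vectors by at most $s_1(l)\cdots s_N(l)$, and $A_1\cdots A_J=P_{T-1}$. On the other hand, integration against $\psi_\alpha$ is a fixed bounded functional on $L^2(\mu_1)$. So Lemma \ref{lelift} bounds the Gram determinant of $P_{T-1}f_1,\dots,P_{T-1}f_N$ in $L^2(\mu_1)$ below by a constant $c>0$. Therefore
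\[
c\le(\sigma_1\cdots\sigma_N)^J\,T^{a_1+\dots+a_N+o(1)}.
\]
Take $J$-th roots and recall that $T^{1/J}=1/z$. Given $\theta\in(0,1)$, for large $J$ we obtain
\[
\prod_{\alpha\le N}\theta z^{a_\alpha}\le\prod_{\alpha\le N}\sigma_\alpha,\qquad N=1,\dots,L .
\]
Both sequences are nonincreasing. For such sequences, domination of all partial products implies domination of the sums (Weyl's lemma, \cite[Chapter 5]{MOA}). By \eqref{trace},
\[
\theta\sum_{i=1}^m\sum_{j=0}^kz^{q_i+2j}\le(1-z)^{-n}.
\]
Letting $\theta\to1$ and $k\to\infty$ proves \eqref{gen}. In particular
\begin{equation}\label{point}
\dim\cH_q(M)\le z^{-q}(1+z)(1-z)^{1-n}.
\end{equation}

Now take $z=e^{-\beta}$. Choose a basis $\{h_i\}$ of $\cH_{l\e}$ adapted to the flag $\cH_0\subset\cH_\e\subset\dots\subset\cH_{l\e}$, and let $q_i$ be the least multiple of $\e$ with $h_i\in\cH_{q_i}$. Then
\[
\sum_iz^{q_i}=\beta\int_0^\infty\#\{i:q_i\le q\}\,e^{-\beta q}dq\ge\beta\int_\e^{l\e}\dim\cH_{q-\e}\,e^{-\beta q}dq .
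\]
Letting $l\to\infty$ and $\e\to0$ gives \eqref{lapH}. Inequality \eqref{lapP} follows from \eqref{lapH} and \eqref{cm}, which is proven independently below. The Euclidean values come from
\[
\dim\cP_q(\R^n)=\binom{n+q}{q},\qquad\dim\cH_q(\R^n)=\Big(1+\frac q{n-1+q}\Big)\binom{n-1+q}{q}
\]
for integers $q$, these dimensions being constant between consecutive integers.

Finally, $\dim\cP_q$ is nondecreasing in $q$, so \eqref{lapP} gives $\dim\cP_q(M)\le z^{-q}(1-z)^{-n}$. Take $z=q/(n+q)$ here and $z=q/(n-1+q)$ in \eqref{point}. Then \eqref{ratio} follows from the standard estimate \cite[Chapter 10, Lemma 7]{MS}
\[
\frac{(a+b)^{a+b}}{a^ab^b}\le\sqrt{\frac{8ab}{a+b}}\binom{a+b}a
\]
for positive integers $a,b$. \qed

\begin{remark}
Letting $z\to0$ in \eqref{gen} recovers the sharp bound $\dim\cH_1(M)\le n+1$ of Li and Tam \cite{LT}.
\end{remark}

We turn to Theorem \ref{thpoly}, and assume from now on only that $\log V(R)=o(R^{4/3})$. Two estimates will be used, valid on every complete manifold for $2\le p<\infty$. First, for measurable sets $S,S'$ at distance $d$,
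\begin{equation}\label{off}
\|1_SP_t1_{S'}\|_{L^p\to L^p}\le e^{-d^2/(2pt)} .
\end{equation}
This follows by interpolation between the Davies--Gaffney bound $e^{-d^2/(4t)}$ on $L^2$ (see \cite[Chapter 12]{Gr}) and contractivity on $L^\infty$. Second, Liskevich and Perelmuter \cite{LP} proved that a symmetric sub-Markov semigroup is holomorphic and contractive on $L^p$ in the sector $|\arg t|<\arcsin(2\sqrt{p-1}/p)$. Cauchy's estimate then gives
\begin{equation}\label{hol}
\|\partial_tP_t\|_{L^p\to L^p}\le\sqrt p/t .
\end{equation}

For parameters $\Lambda\ge1$ and $0<\e\le1/\Lambda$, set
\[
p(R)=\e R^{4/3},\qquad T(R)=\frac{R^2}{\Lambda p(R)}=\frac{R^{2/3}}{\Lambda\e},\qquad[f]_R=\|f\|_{L^{p(R)}(B_R)} .
\]
Choose $R_0\ge1$ such that $p(R)\ge2$ and $V(R)\le e^{p(R)}$ for $R\ge R_0$. Note that $T(R)\ge1$ for such $R$. H\"older's inequality gives, for $R'\ge R\ge R_0$,
\begin{equation}\label{holder}
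\|f\|_{L^{p(R)}(B_{R'})}\le e^{(R'/R)^{4/3}}[f]_{R'},\qquad[f]_R\le e\,[f]_{R'} .
\end{equation}

\begin{lemma}\label{leLp}
Given $q\ge0$ and $\eta\in(0,1)$, one can choose $\Lambda$ and $\e$ so that the following holds. Let $R\ge R_0$ and $T=T(R)$, and suppose $[f]_{R'}\le(R'/R)^q$ for all $R'\ge R$. Then
\[
[P_tf]_R\le C_q\quad(0<t\le2T),\qquad[(P_{T+\theta}-P_T)f]_R\le\eta\quad(0<\theta\le1).
\]
\end{lemma}

\begin{proof}
Write $p=p(R)$ and $f=\sum_{i\ge0}f_i$, where $f_0$ is the restriction of $f$ to $B_{2R}$ and $f_i$, $i\ge1$, its restriction to $B_{2^{i+1}R}\setminus B_{2^iR}$. By \eqref{holder}, $\|f_i\|_p\le2^{q(i+1)}\exp(2^{4(i+1)/3})$. For $i\ge1$ the support of $f_i$ is at distance at least $2^{i-1}R$ from $B_R$. So for $t\le2T$, \eqref{off} gives
\[
\sum_{i\ge1}[P_tf_i]_R\le\sum_{i\ge1}2^{q(i+1)}\exp\Big(2^{4(i+1)/3}-\frac{\Lambda4^i}{16}\Big).
\]
Choose $\Lambda$ so large that this is at most $\eta/4$. Since $\|P_tf_0\|_p\le2^qe^3$, the first estimate follows. By \eqref{hol},
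\[
\|(P_{T+\theta}-P_T)f_0\|_p\le2^qe^3\frac{\sqrt p}T=2^qe^3\Lambda\e^{3/2},
\]
which is at most $\eta/2$ if $\e$ is small. This proves the second estimate.
\end{proof}

Proof of Theorem \ref{thpoly}. Let $u\in\cP_q(M)$. Fix $\eta\in(0,1)$ and take $\Lambda,\e$ from Lemma \ref{leLp}. For functions on $M\times\R$ define
\[
\|w\|=\sup_{R\ge R_0,\ t\in\R}\frac{[w(\cdot,t)]_R}{(R+|\Lambda\e t|^{3/2})^q}.
\]

\medskip
{\it Step 1. Extension to positive time.}
Set $u(\cdot,t)=P_tu(\cdot,0)$ for $t>0$. This extension does not depend on $\eta$. We claim that $\|u\|<\infty$. For $t\le0$ the required bound follows from $[f]_R\le e\sup_{B_R}|f|$. For $t>0$ let $R'=\max\{R,(\Lambda\e t)^{3/2}\}$. Then $t\le T(R')$, so \eqref{holder} and Lemma \ref{leLp} give $[u(\cdot,t)]_R\le C{R'}^q$.

Next we show that
\begin{equation}\label{semi}
u(\cdot,t+\sigma)=P_\sigma u(\cdot,t),\qquad t\in\R,\ \sigma>0 .
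\end{equation}
By the semigroup property it suffices to treat $t+\sigma\le0$. For fixed $t$, the series in the proof of Lemma \ref{leLp} converges in $L^2_{loc}$, uniformly for bounded $\sigma$. So both sides of \eqref{semi} are solutions in $\sigma$ with the same initial value in $L^2_{loc}$. The square of their difference has integral at most $e^{R^2}$ over $B_R\times(0,|t|)$ for large $R$. On a complete manifold a solution with zero initial value and this bound vanishes, by Grigor'yan's uniqueness theorem \cite[Chapter 11]{Gr}. This proves \eqref{semi}.

\medskip
{\it Step 2. Time differences are small.}
Fix $0<\theta\le1$ and let $Dw(t)=w(t+\theta)-w(t)$. Suppose $w$ satisfies \eqref{semi} and $\|w\|<\infty$. With $T=T(R)$,
\[
Dw(\cdot,t)=(P_{T+\theta}-P_T)\,w(\cdot,t-T).
\]
Since $\Lambda\e T=R^{2/3}$, for $R'\ge R$ we have
\[
[w(\cdot,t-T)]_{R'}\le3^q\|w\|\,(R+|\Lambda\e t|^{3/2})^q(R'/R)^q .
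\]
Lemma \ref{leLp} gives $\|Dw\|\le3^q\eta\|w\|$. As $Dw$ again satisfies \eqref{semi}, we conclude that $\|D^ku\|\le(3^q\eta)^k\|u\|$ for all $k$.

\medskip
{\it Step 3. The solution is a polynomial in time.}
Let $\psi\in C_c^\infty(M)$ and $G(t)=\int\psi\,u(\cdot,t)$. By Step 2, for every $\eta$,
\[
|D^kG(t)|\le C_\eta(3^q\eta)^k(1+|t|)^{3q/2},\qquad t\in\R,\ k\ge0 .
\]
In particular $G$ is a tempered distribution. Let $\phi\in C_c^\infty(\R)$ be supported where $|e^{i\theta\omega}-1|\ge c>0$. For $k\ge1$ and some $N$ depending only on $q$,
\[
|\langle\widehat G,\phi\rangle|=\big|\big\langle\widehat{D^kG},(e^{i\theta\omega}-1)^{-k}\phi\big\rangle\big|\le C_{\eta,\phi}\,k^N(3^q\eta/c)^k .
\]
Choosing $\eta$ small and letting $k\to\infty$ gives $\langle\widehat G,\phi\rangle=0$. Since $\theta\in(0,1]$ is arbitrary, $\widehat G$ is supported at the origin. Thus $G$ is a polynomial, and its growth as $t\to-\infty$ shows that its degree is at most $q/2$. As this holds for all $\psi$,
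\[
u(x,t)=\sum_{0\le j\le q/2}u_j(x)t^j,\qquad\Delta u_j=(j+1)u_{j+1},
\]
where $u_j=0$ for $j>q/2$.

\medskip
{\it Step 4. The dimension.}
This step is the argument of \cite{CM3}. With $R=1+r(x)$, the polynomial $\sigma\mapsto u(x,R^2\sigma)$ is bounded by $CR^q$ on $[-1,0]$. So are its coefficients, that is, $|u_j(x)|\le C(1+r(x))^{q-2j}$. Hence $u\mapsto u_j$ maps the elements of $\cP_q$ of degree at most $j$ in $t$ into $\cH_{q-2j}$. Its kernel consists of the elements of degree at most $j-1$. Summing over $j$ proves \eqref{cm}. \qed

\section{Sharpness of the conditions}

Both examples come from solutions $e^{i\omega t}\phi(r)$, whose growth is controlled by the next lemma.

\begin{lemma}\label{leode}
Let $A$ be smooth on $[0,\infty)$ and positive on $(0,\infty)$. Suppose $b=A'/A$ is positive and nondecreasing on $[r_0,\infty)$, where $r_0>0$. If $\omega>0$ and $(A\phi')'=i\omega A\phi$ with $\phi(0)=1$, $\phi'(0)=0$, then
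\[
|\phi(r)|\le C\exp\Big(\omega^2\int_{r_0}^rb^{-3}\Big),\qquad r\ge r_0 .
\]
\end{lemma}

\begin{proof}
We have $A\phi'\bar\phi=\int_0^rA(|\phi'|^2+i\omega|\phi|^2)$. So $\phi$ never vanishes, and $\phi'/\phi=\alpha+i\gamma$ with $\alpha,\gamma\ge0$. The Riccati equation gives
\[
\alpha'+b\alpha=\gamma^2-\alpha^2\le\gamma^2,\qquad\gamma'+b\gamma=\omega-2\alpha\gamma\le\omega .
\]
On $[r_0,\infty)$, where $b'\ge0$, it follows that
\[
\Big(\frac\alpha b+\frac{\gamma^2}{b^2}\Big)'\le-\alpha-\frac{\gamma^2}b+\frac{2\omega\gamma}{b^2}\le-\alpha+\frac{\omega^2}{b^3}.
\]
Integrate, and use $\alpha=(\log|\phi|)'$.
\end{proof}

Proof of Theorem \ref{thex}. (a). By shifting and mollifying $K$, choose a smooth nondecreasing $\kappa$, constant near $0$, with $0<(n-1)\kappa\le K$ and $\int^\infty\kappa^{-3/2}<\infty$. Let $f''=\kappa f$, $f(0)=0$, $f'(0)=1$, and give $\R^n$ the smooth complete metric $dr^2+f^2g_{S^{n-1}}$. Since $f'^2-1=\int_0^r\kappa\,(f^2)'\le\kappa f^2$, all sectional curvatures are at least $-\kappa$. Thus $\Ric\ge-K(r)$.

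The positive function $y=f'/f$ satisfies $y'=\kappa-y^2$, hence $y''\ge-2yy'$. So once $y'\ge0$, it stays nonnegative. This happens at some $r_0$, because $\kappa\to\infty$. At each $r\ge r_0$, either $y^2\ge\kappa/2$ or $y'\ge y^2$. Therefore
\[
\int_{r_0}^\infty y^{-3}\le\int_{r_0}^\infty(2/\kappa)^{3/2}+\int_{r_0}^\infty y'y^{-5}<\infty .
\]
By Lemma \ref{leode} with $A=f^{n-1}$, the smooth radial solution of $\Delta\phi=i\phi$, $\phi(0)=1$, is bounded. For large $C$, the function $u=C+\operatorname{Re}(e^{it}\phi)$ is a bounded positive solution with $u(o,t)=C+\cos t$. Every function of the form \eqref{rep} is convex in $t$, and $u$ is not.

(b). Let $A>0$ be smooth and even, with $A(r)=\exp(\e|r|^{4/3}/2)$ for $|r|\ge1$. On $\R\times S^1\times S^1$ take the complete metric
\[
dr^2+A^{1+3\sin r}d\theta_1^2+A^{1-3\sin r}d\theta_2^2 .
\]
In this example $r$ denotes the coordinate on $\R$, and we place $o$ on $\{r=0\}$. The distance from $o$ lies between $|r|$ and $|r|+C$. The volume density is $A$, so $\log V(R)\le\e R^{4/3}$ for large $R$. Here $b=\frac23\e r^{1/3}$ for $r\ge1$, so the even solution $\phi_\omega$ in Lemma \ref{leode} is $O(|r|^{27\omega^2/(8\e^3)})$. Given $q>0$, the linearly independent periodic solutions $\operatorname{Re}(e^{i\omega t}\phi_\omega)$ therefore belong to $\cP_q$ for all small $\omega>0$.

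Now let $h$ be harmonic of polynomial growth. Let $\psi(r)$ be the real or imaginary part of its Fourier coefficient of index $(k_1,k_2)\ne(0,0)$. Then
\[
(A\psi')'=AQ\psi,\qquad Q=k_1^2A^{-1-3\sin r}+k_2^2A^{-1+3\sin r}>0 .
\]
Suppose $\psi\not\equiv0$. Then $A\psi\psi'$ is strictly increasing. After reflecting $r$ and exchanging $\theta_1,\theta_2$ if necessary, we may assume $\zeta=\psi'/\psi>0$ for large $r$. We have $\zeta'=Q-b\zeta-\zeta^2$. Every interval of length $3\pi$ in $[1,\infty)$ contains an interval of length $2$ on which $Q\ge A^{1/2}$. On such an interval, for large $r$, $\zeta'\ge1$ wherever $\zeta\le1$. So $\zeta\ge1$ on its second half, and $|\psi|$ grows exponentially, a contradiction.

Hence $h$ depends on $r$ alone, and is a combination of the two bounded functions $1$ and $\int_0^rA^{-1}$. Thus $\dim\cH_q=2$. \qed

\end{document}
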